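\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{knownA}{Negative mass (Okikiolu)}
\newtheorem*{knownB}{The first conformal eigenvalue (Petrides)}
\newtheorem*{knownC}{Handles and cross-caps (Petrides; Karpukhin--Petrides--Stern)}
\newtheorem*{theoremprime}{Theorem 2$'$}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\re}{Re}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}

\title{A negative mass theorem for the whole spectrum of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

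\begin{abstract}
Let $\la_1\le\la_2\le\cdots$ be the positive eigenvalues of the Laplacian on a closed surface, and compare them with those of the round sphere of the same area. Okikiolu showed that every conformal class of positive genus contains a metric for which the regularized sum of the numbers $1/\la_j$ is smaller than on the sphere. Petrides showed the same for the single term $1/\la_1$. We prove that every conformal class on every closed surface other than the sphere contains one metric for which all partial sums of $\sum1/\la_j$ are smaller than on the sphere, by a uniform amount, and for which each of any prescribed finite number of eigenvalues is larger. This metric has negative mass and a smaller zeta function at every $s>1$. More generally, the spectrum of any closed Riemannian surface can be improved in the same sense by forming a connected sum with any surface other than the sphere. The proof rests on a logarithmic divergence: a summand of size $\ep$ lowers the sums by an arbitrarily large multiple of $\ep^2$, while the errors are $O(\ep^2)$ uniformly in the number of terms.
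\end{abstract}

\maketitle

\section{Introduction, Results and Plan of the Proof}

Let $M$ be a closed connected surface, orientable or not, with a smooth metric $g$ and area element $dA$. We write $\Delta=\Delta_g$ for the nonnegative Laplacian and
\[
0=\la_0<\la_1(g)\le\la_2(g)\le\cdots
\]
for its eigenvalues. The inverse of $\Delta$ on functions of mean zero has a kernel of the form
\begin{equation}\label{robin}
G(x,y)=-\frac1{2\pi}\log d(x,y)+m(x)+o(1)\qquad\text{as }y\to x.
\end{equation}
The function $m$ is the \emph{Robin mass}, and its integral is denoted by $\trace\Delta_g^{-1}$. Up to a universal multiple of the area, this is the finite part at $s=1$ of the zeta function $Z_g(s)=\sum_{j\ge1}\la_j(g)^{-s}$; see \cite[(A.5)]{O1}. When the area is $1$, Weyl's law reads $\la_j=4\pi j+O(j^{1/2})$ \cite{Ho}. So if $g$ and $h$ are metrics of equal area, possibly on different surfaces, dominated convergence as $s\downarrow1$ gives
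\begin{equation}\label{diff}
\trace\Delta_g^{-1}-\trace\Delta_h^{-1}
=\sum_{j=1}^\infty\Big(\frac1{\la_j(g)}-\frac1{\la_j(h)}\Big).
\end{equation}
For $h$ round, \eqref{diff} divided by the area is the \emph{$\Delta$-mass} of $g$.

Among metrics of given area on the sphere, the round one minimizes $1/\la_1$ by Hersch's theorem \cite{Her}, and it minimizes $\trace\Delta^{-1}$ by Morpurgo's \cite{M}. In positive genus, each of these two values can be beaten without leaving a prescribed conformal class.

\begin{knownA}
Every conformal class on a closed orientable surface of positive genus contains a metric of negative $\Delta$-mass.
\end{knownA}

The torus is treated in \cite{O1} by means of an ordinary differential equation. Higher genus is treated in \cite{O2}, using the Arakelov Green function and the existence theorem of \cite{DJLW} for the mean field equation.

\begin{knownB}
Every conformal class on a closed surface other than the sphere contains a metric of area $1$ with $\la_1>8\pi$, the value for the round sphere.
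\end{knownB}

This is proved in \cite{P1}. The non-strict inequality for the supremum is due to Colbois and El Soufi \cite{CE}. There is a topological counterpart, in which the sphere is replaced by an arbitrary surface.

\begin{knownC}
The supremum of $\la_1$ over metrics of area $1$ increases strictly when a handle or a cross-cap is attached to a closed surface.
\end{knownC}

See \cite{P2} and \cite{KPS}, which build on \cite{KKMS} and argue by contradiction. This was the last step in proving that $\la_1$ has a maximizer on every closed surface. For handles on orientable surfaces, \cite{P2} also covers a wide class of functions of finitely many eigenvalues.

In each of these theorems one functional is fixed, and the metric is adapted to it. A metric which is good for one functional need not be good for another. For instance, the non-flat metrics $e^\phi g_0$ of negative mass in \cite{O1} satisfy $\Delta_{g_0}\phi=8\pi(e^\phi-1)$ with $g_0$ flat. Differentiating this equation shows that $8\pi$ is an eigenvalue, so these metrics do not improve on the first eigenvalue of the sphere. We show that a single metric can improve the first term of \eqref{diff}, the full sum, and all the partial sums in between.

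\begin{theorem}\label{thm1}
Let $Y$ be a closed surface other than the sphere, and let $\mathcal C$ be a conformal class on $Y$. Let $h$ be any metric on $S^2$, for example a round one, and let $K\ge1$. Then there are a metric $g\in\mathcal C$ with the same area as $h$ and a number $c>0$ such that
\begin{align}
\la_j(g)&>\la_j(h) &&\text{for } 1\le j\le K,\label{each}\\
\sum_{j=K}^k\frac1{\la_j(g)}&\le\sum_{j=K}^k\frac1{\la_j(h)}-c &&\text{for every } k\ge K.\label{sums}
\end{align}
\end{theorem}

The same phenomenon occurs over any base surface.

\begin{theorem}\label{thm2}
Let $(M,h)$ be a closed Riemannian surface, let $Y$ be a closed surface other than the sphere, and let $K\ge1$. Then there are a metric $g$ on $M\#Y$ with the same area as $h$ and a number $c>0$ for which \eqref{each} and \eqref{sums} hold.
\end{theorem}

The conclusion for one value of $K$ implies it for all smaller values. In particular the sums starting at $j=1$ are all lowered by a uniform amount.

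\begin{corollary}\label{cor}
Let $\Lambda>0$. In both theorems, $g$ can be chosen so that all of the following hold as well.
\begin{enumerate}
\item[(a)] If $\Phi:[0,\infty)\to\mathbb R$ is nondecreasing, and convex on $[0,1/\Lambda]$, then
\[
\sum_{j=1}^k\Phi\Big(\frac1{\la_j(g)}\Big)\le\sum_{j=1}^k\Phi\Big(\frac1{\la_j(h)}\Big)\qquad\text{for every }k.
\]
\item[(b)] $\trace\Delta_g^{-1}<\trace\Delta_h^{-1}$, and $Z_g(s)<Z_h(s)$ for every $s>1$.
\item[(c)] $\trace e^{-t\Delta_g}<\trace e^{-t\Delta_h}$ for every $t\ge2/\Lambda$.
\item[(d)] $\displaystyle\sum_{j=1}^\infty\Big(\frac1{\la_j(g)+\mu}-\frac1{\la_j(h)+\mu}\Big)<0$ for every $\mu\in[0,\Lambda]$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm1} contains the first two results quoted above, and it extends negative mass to non-orientable surfaces. For smooth $h$, the case $K=1$ of \eqref{each} in Theorem \ref{thm2} is the comparison underlying the third; \cite{KPS} also allows $h$ to have conical points. Our proof is a direct construction and uses none of these results. The main new difficulty is that \eqref{sums} involves wavelengths far shorter than the size of the attached piece, where perturbation theory gives no information.

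By scaling we may take all areas to be $1$. We will deduce everything from the following statement.

\begin{theoremprime}
Let $(M,h)$, $Y$ and $K$ be as in Theorem \ref{thm2}, with $h$ of area $1$, and let $\mathcal C$ be a conformal class on $Y$. There are a metric $g$ of area $1$ on $M\#Y$, an integer $K'\ge K$ and a number $\delta>0$ such that the differences $d_j=1/\la_j(h)-1/\la_j(g)$ satisfy
\begin{align}
d_j&>0 &&\text{for }1\le j\le K',\label{d1}\\
\sum_{j=K}^{K'}d_j&\ge5\delta,\label{d2}\\
\sum_{j=i}^{k}d_j&\ge-\delta &&\text{whenever }1\le i\le k.\label{d3}
\end{align}
If $M=S^2$, then $(M\#Y,g)$ is conformally equivalent to $(Y,\mathcal C)$.
\end{theoremprime}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor}]
Inequality \eqref{each} is part of \eqref{d1}. The sum $\sum_{j=K}^kd_j$ is at least $d_K$ if $k\le K'$ and at least $4\delta$ if $k>K'$. This proves \eqref{sums}.

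For the corollary, enlarge $K$ so that $K\ge2$ and $\la_K(h)\ge\Lambda$. For $j\ge K$ we then have $1/\la_j(g)<1/\Lambda$ and $1/\la_j(h)\le1/\Lambda$. Hence
\[
\Phi(1/\la_j(h))-\Phi(1/\la_j(g))\ge c_jd_j,
\]
where $c_j$ is the right derivative of $\Phi$ at $1/\la_j(g)$. The $c_j$ are nonnegative and nonincreasing, so summation by parts and \eqref{sums} give $\sum_{j=K}^kc_jd_j\ge0$. The terms with $j<K$ are compared by \eqref{each}. This proves (a), and shows that its two sides differ by at least $\Phi(1/\la_1(h))-\Phi(1/\la_1(g))$. We obtain (b) from $\Phi(x)=x^s$ with $s\ge1$ and from \eqref{diff}. We obtain (c) from $\Phi(x)=e^{-t/x}$, which is convex on $[0,t/2]$.

The sum in (d) equals $-\sum c_jd_j$, where now
\[
c_j=\Big(1+\frac\mu{\la_j(g)}\Big)^{-1}\Big(1+\frac\mu{\la_j(h)}\Big)^{-1}.
\]
These weights are nondecreasing, lie in $(0,1]$, and are at least $1/4$ for $j\ge K$. So $\sum_{j\le K'}c_jd_j\ge5\delta/4$ by \eqref{d1} and \eqref{d2}. For $k>K'$, \eqref{d3} gives
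\[
\sum_{K'<j\le k}c_jd_j=\int_0^1\sum_{K'<j\le k,\ c_j>\tau}d_j\,d\tau\ge-\delta,
\]
and (d) follows.
\end{proof}

\begin{remarks}
1. One cannot take $K=\infty$. We show in the Appendix that on a surface with infinite fundamental group, no metric has all its eigenvalues at least as large as those of the round sphere of the same area.

2. We have not been able to obtain (c) for all $t>0$ with one metric. For the metric constructed here it also holds for very small $t$, because the Euler characteristic has dropped, but an intermediate range of times is left uncontrolled. Nor do we claim that $g$ is extremal for any functional.
\end{remarks}

\noindent\textbf{Outline of the proof of Theorem 2$'$.}
We remove a disc of radius $\ep$ around a point $p\in M$ and glue in a fixed piece of $Y$. For $M=S^2$ this amounts to blowing a bubble on $Y$, as in \cite{CE}, \cite{DS} and \cite{P1}. Individual eigenvalues of such connected sums, in dimension at least three, are studied in \cite{BORS}.

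In Proposition \ref{energy} we show that, for a suitable gluing coordinate, the first Fourier mode on the circle costs strictly more energy to extend over the piece of $Y$ than over the disc. The higher modes may cost less, but their effect on $\Delta^{-1}$ is bounded by an operator of trace $O(\ep^2)$ (Lemmas \ref{compare} and \ref{norms}). We also have to move an area of order $\ep^2$. Proposition \ref{lip} shows that this changes every partial sum by $O(\ep^2)$, uniformly in the number of terms. Together these facts give \eqref{d3} with $\delta$ a fixed multiple of $\ep^2$.

In Proposition \ref{low} we find that the extra energy in the first mode, combined with a small conformal correction, makes each of $d_1,\dots,d_{K'}$ positive. Over each eigenspace the total gain is at least a fixed multiple of
\[
\ep^2\sum_j\frac{|\nabla u_j(p)|^2}{\la_j(h)^2},
\]
where the $u_j$ are orthonormal eigenfunctions. In two dimensions this series diverges when summed over the whole spectrum (Lemma \ref{diverge}). A large $K'$ therefore gives \eqref{d2}.

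\section{Auxiliary Estimates and Proofs}

The Dirichlet form $\E(u,v)=\int\langle\nabla u,\nabla v\rangle\,dA$ depends only on the conformal class. We write $\E(u)=\E(u,u)$, and use a subscript when the domain of integration needs to be shown.

We begin with the summand $(Y,\mathcal C)$. Fix $q\in Y$, and let $1/\zeta$ be a conformal coordinate vanishing at $q$. For $\alpha\in\mathbb C$ there is a unique real harmonic function $U_\alpha$ on $Y\setminus\{q\}$ such that $U_\alpha-\re(\alpha\zeta)\to0$ at $q$. To construct it, multiply $\re(\alpha\zeta)$ by a cutoff equal to $1$ near $q$. The Laplacian of the product, extended by zero at $q$, is smooth and has integral zero, so it is the Laplacian of a smooth function on $Y$, which we subtract. Since $U_\alpha$ is real linear in $\alpha$, there are constants $\sigma$ and $B$ with
\[
U_\alpha=\re\Big(\alpha\zeta+\frac{\sigma\alpha-B\bar\alpha}\zeta\Big)+O(|\zeta|^{-2}).
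\]
Green's formula for the pair $U_1,U_i$ shows that $B$ is real. Replacing $\zeta$ by $\zeta+\sigma/\zeta$ makes $\sigma=0$. After multiplying $\zeta$ by a constant, we may also assume that the coordinate is valid on a neighborhood of the closed disc $\{|\zeta|\ge1\}\cup\{q\}$. Writing $\zeta=re^{i\theta}$, we then have
\begin{equation}\label{dipole}
U_\alpha=\Big(r-\frac Br\Big)\re(\alpha e^{i\theta})+\re\sum_{n\ge2}c_n(\alpha)\zeta^{-n}\qquad(r\ge1).
\end{equation}
Let $Y_r$ be the compact surface left after deleting $\{|\zeta|>r\}\cup\{q\}$. Integrating by parts,
\begin{equation}\label{dipen}
\E_{Y_r}(U_\alpha)=\pi|\alpha|^2\Big(r^2-\frac{B^2}{r^2}\Big)-\pi\sum_{n\ge2}n|c_n(\alpha)|^2r^{-2n}\le\pi|\alpha|^2r^2 .
\end{equation}

For orientable $Y$, the coefficients $\sigma$ and $B$ are multiples of the Schiffer connection and of the Bergman kernel at $q$, and the next lemma is classical \cite{SS}. We give a proof in the manner of the area theorem, which needs no orientation. It is the only place where we use that $Y$ is not a sphere.

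\begin{lemma}\label{Bpos}
$B>0$.
\end{lemma}

\begin{proof}
Let $F=U_1+iU_{-i}$. By \eqref{dipole}, $F=(r-B/r)e^{i\theta}+O(r^{-2})$. For large $r$, the curve $F(\partial Y_r)$ therefore winds once around each point $y$ of a disc of radius $r-B/r-O(r^{-2})$. Every such $y$ lies in $F(Y_r)$. Otherwise $(F-y)/|F-y|$ would map $Y_r$ to the circle with odd degree on the boundary, which is impossible because the preimage of a regular value has an even number of endpoints. Thus the Jacobian $J$ of $F$ satisfies
\[
\int_{Y_r}|J|\,dA\ge\pi r^2-2\pi B+o(1).
\]
Since $|\nabla F|^2\ge2|J|$, letting $r\to\infty$ in \eqref{dipen} gives
\[
0\le\int_{Y\setminus\{q\}}\big(|\nabla F|^2-2|J|\big)\,dA\le4\pi B .
\]

Suppose that $B=0$. Then $|\nabla F|^2=2|J|$, which says that $F_zF_{\bar z}=0$ in every conformal coordinate $z$. The functions $F_z$ and $\overline{F_{\bar z}}$ are holomorphic, and $F$ is not constant on any open set. So on a connected chart exactly one of them vanishes identically. The charts in which $F$ is holomorphic, together with $1/\zeta$, form a complex atlas on $Y$. For this atlas $F$ is meromorphic with a single simple pole, and hence $Y$ is a sphere, contrary to our assumption.
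\end{proof}

The harmonic extension to a disc of the function
\begin{equation}\label{fourier}
f(\theta)=a_0+\re\sum_{n\ge1}a_ne^{in\theta}
\end{equation}
has energy $\pi\sum n|a_n|^2$. We compare this with the cost of extending $f$ over $Y_R$.

\begin{proposition}\label{energy}
There are $R\ge2$ and $0<\kappa\le1/8$ such that every $U\in H^1(Y_R)$ with boundary values \eqref{fourier} satisfies
\[
\E_{Y_R}(U)\ge\pi\sum_{n\ge1}n|a_n|^2+\kappa\pi|a_1|^2-\pi\sum_{n\ge2}4^{-n}n|a_n|^2 .
\]
\end{proposition}

\begin{proof}
For $R\ge2$ define the quadratic forms
\[
Q(f)=\min_{U|_{\partial Y_R}=f}\E_{Y_R}(U)-\pi\sum_{n\ge1}n|a_n|^2,\qquad
\|f\|^2=\pi\sum_{n\ge1}nR^{-2n}|a_n|^2 .
\]
Counting only the energy in the annulus $1\le|\zeta|\le R$ bounds the minimum below by $\pi\sum n\tanh(n\log R)|a_n|^2$. Using a competitor equal to $a_0$ on $Y_1$ bounds it above by $\pi\sum n\coth(n\log R)|a_n|^2$. Hence $|Q(f)|\le3\|f\|^2$, and the associated bilinear form satisfies $|Q(f,f')|\le3\|f\|\,\|f'\|$.

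Let $f_1=\re(a_1e^{i\theta})$. If $U$ has boundary values $f_1$, then \eqref{dipole} and Green's formula give
\[
\E_{Y_R}(U,U_{a_1})=\pi|a_1|^2(R+B/R).
\]
By \eqref{dipen} and the Cauchy--Schwarz inequality, $\E_{Y_R}(U)\ge\pi|a_1|^2(1+B/R^2)^2$. Thus $Q(f_1)\ge2B\|f_1\|^2$. Writing $f=a_0+f_1+f'$, we get
\[
Q(f)\ge2B\|f_1\|^2-6\|f_1\|\,\|f'\|-3\|f'\|^2\ge B\|f_1\|^2-(3+9/B)\|f'\|^2 .
\]
Now choose $R$ with $(3+9/B)(2/R)^4\le1$, and put $\kappa=\min(B/R^2,1/8)$.
\end{proof}

Next we study the effect of redistributing area. Let $(M,h)$ have area $1$, and let $\HH$ be the Hilbert space $H^1(M)/\mathbb R$ with inner product $\E$. By a \emph{density} we mean a smooth function $\rho\ge0$ with $\int\rho\,dA=1$. It defines a compact operator $S_\rho\ge0$ on $\HH$ by
\begin{equation}\label{Srho}
\E(S_\rho u,u)=\min_{a\in\mathbb R}\int(u-a)^2\rho\,dA=\int u^2\rho\,dA-\Big(\int u\rho\,dA\Big)^2 .
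\end{equation}
For a compact operator $T\ge0$, let $w_1(T)\ge w_2(T)\ge\cdots$ be its eigenvalues as given by the max-min principle, and put $\Sigma_k(T)=\sum_{j\le k}w_j(T)$. By Ky Fan's principle, $\Sigma_k(T)$ is the largest trace of a compression of $T$ to a $k$-dimensional subspace. If $\rho>0$, then $w_j(S_\rho)=1/\la_j(\rho h)$. In particular $S_1=\Delta_h^{-1}$. If $\rho\le b$, then $S_\rho\le bS_1$.

Although $\Sigma_k(S_1)$ grows like $\log k$, the following bound does not involve $k$.

\begin{proposition}\label{lip}
Let $\rho\le b$ be a density and put $\rho_t=(1-t)\rho+t$. There is a constant $C$, depending only on $(M,h)$ and $b$, such that
\[
|\Sigma_k(S_{\rho_t})-\Sigma_k(S_\rho)|\le C\,t\log(e/t)\,\|\rho-1\|_{L^1}
\qquad\text{for all }k\ge1\text{ and }0<t\le1 .
\]
\end{proposition}

\begin{proof}
Fix $t\in(0,1]$, so that $t\le\rho_t\le b$. In this proof, $\la_j$ and $u_j$ are the eigenvalues and orthonormal eigenfunctions of the metric $\rho_th$. Note that $\la_1\ge\la_1(h)/b$. Put
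\[
F_k(x)=\sum_{j=1}^k\frac{u_j(x)^2}{\la_j},\qquad
H_\mu(x)=\sum_{j\ge1}\Big(\frac1{\la_j}-\frac1{\la_j+\mu}\Big)u_j(x)^2 .
\]
We will show that
\begin{equation}\label{osc}
\Big|F_k(x)-\frac{\log\la_k}{4\pi}\Big|\le C\log(e/t)\qquad\text{for all }x\text{ and }k.
\end{equation}

For a smooth function $W>0$, let $m_W(x)$ be the constant term, defined as in \eqref{robin} with the distance of $h$, of the Green function of $\Delta_h+W$. By the maximum principle, $m_W$ decreases when $W$ increases. If $a>0$ is a constant and $p_s$ is the heat kernel of $h$, then
\[
m_1(x)-m_a(x)=\int_0^\infty(e^{-s}-e^{-as})\,p_s(x,x)\,ds .
\]
Since $p_s(x,x)-1/(4\pi s)$ is bounded on $(0,\infty)\times M$, it follows that
\begin{equation}\label{ma}
\Big|m_a(x)+\frac{\log a}{4\pi}\Big|\le C\Big(1+\frac1a\Big).
\end{equation}

Let $G$ and $m$ be the Green function and Robin mass of $h$, and put $\psi(x)=\int G(x,y)\rho_t(y)\,dA(y)$. Then $|\psi|\le C$, and the Green function of $\rho_th$ is
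\[
G(x,y)-\psi(x)-\psi(y)+\int\psi\rho_t\,dA .
\]
The kernel of $(\Delta_{\rho_th}+\mu)^{-1}$ with respect to $\rho_t\,dA$ is the Green function of $\Delta_h+\mu\rho_t$. The difference of these two kernels is continuous, and Mercer's theorem gives
\[
H_\mu(x)=m(x)-2\psi(x)+\int\psi\rho_t\,dA+\frac1\mu-m_{\mu\rho_t}(x).
\]
Let $\mu\ge\la_1(h)/b$. From $m_{\mu b}\le m_{\mu\rho_t}\le m_{\mu t}$ and \eqref{ma} we obtain
\begin{equation}\label{Hmu}
\frac{\log(t\mu)}{4\pi}-C\le H_\mu(x)\le\frac{\log\mu}{4\pi}+C .
\end{equation}
For the lower bound we use \eqref{ma} only when $t\mu\ge1$; otherwise it follows from $H_\mu\ge0$.

Now take $\mu=\la_k$. Since $\la_j\le\mu$ for $j\le k$ and $\la_j\ge\mu$ for $j>k$,
\begin{align*}
|F_k-H_\mu|&\le\sum_{1\le j\le k}\frac{u_j^2}{\la_j+\mu}+\sum_{j>k}\frac{\mu\,u_j^2}{\la_j(\la_j+\mu)}\\
&\le\sum_{j\ge1}\frac{3\mu\,u_j^2}{(\la_j+\mu)(\la_j+2\mu)}=3(H_{2\mu}-H_\mu).
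\end{align*}
Together with \eqref{Hmu}, this proves \eqref{osc}.

For fixed $k$, the function $s\mapsto\Sigma_k(S_{\rho_s})$ is Lipschitz on $[0,1]$. By Ky Fan's principle it is at least $\sum_{j\le k}\E(S_{\rho_s}u_j,u_j)/\la_j$, with equality at $s=t$. So if it is differentiable at $t\in(0,1)$, then by \eqref{Srho} its derivative there is $\int(1-\rho)F_k\,dA$. Because $1-\rho$ has integral zero, \eqref{osc} bounds this in absolute value by $C\log(e/t)\|\rho-1\|_{L^1}$. Integration in $t$ finishes the proof.
\end{proof}

From now on $\la_j=\la_j(h)$, and the $u_j$ are orthonormal eigenfunctions of $h$. Fix $p\in M$ and a conformal coordinate $z$ centered at $p$, with $h=|dz|^2$ at $p$. If $M=S^2$, we use the uniformization theorem to choose $z$ to be a conformal map of $M$ onto $\mathbb C\cup\{\infty\}$. Write $D_r=\{|z|<r\}$.

\begin{lemma}\label{diverge}
$\displaystyle\sum_{j\ge1}\la_j^{-2}|\nabla u_j(p)|^2=\infty$.
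\end{lemma}

\begin{proof}
If the series converged, the Cauchy--Schwarz inequality would give $|\nabla u(p)|\le C\|\Delta u\|_{L^2}$ for all smooth $u$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. For small $r$ put $u=\vartheta(\log|z|/\log r)\re z$. Then $|\nabla u(p)|=1$. On the other hand, $\Delta u$ is supported in $r^2\le|z|\le r$, where $|\Delta u|\le C/(|z|\,|\log r|)$. So $\|\Delta u\|_{L^2}^2\le C/|\log r|$, which tends to $0$ with $r$.
\end{proof}

To leading order, the summand will not affect an eigenfunction whose gradient vanishes at $p$. The next lemma provides a conformal correction which takes care of such eigenfunctions. It is a dual form of the observation, used in \cite{P2} and \cite{KPS}, that a map to a sphere by eigenfunctions has nowhere vanishing differential.

\begin{lemma}\label{corr}
For every $K'$ there is a smooth function $\phi$ on $M$ with $\int\phi\,dA=0$ such that every eigenfunction $v$ with eigenvalue $\la\in[\la_1,\la_{K'}]$ satisfies
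\[
\int\phi v^2\,dA\le\frac{|\nabla v(p)|^2}{\la_1}-\int v^2\,dA .
\]
\end{lemma}

\begin{proof}
The constants and the squares of these eigenfunctions span a finite-dimensional space $\mathcal F$ of smooth functions. There is a $\phi\in\mathcal F$ with
\[
\int\phi F\,dA=F(p)-\frac{(\Delta F)(p)}{2\la_1}-\int F\,dA\qquad\text{for all }F\in\mathcal F .
\]
Taking $F=1$ gives $\int\phi\,dA=0$. For $F=v^2$, use $\Delta(v^2)=2\la v^2-2|\nabla v|^2$ and $\la\ge\la_1$.
\end{proof}

We now carry out the construction. Let $R$ and $\kappa$ be as in Proposition \ref{energy}. For small $\ep$, glue $M\setminus D_\ep$ to $Y_R$ by the conformal identification $z=\ep\zeta/R$ near the boundary circles. The result is a surface $X_\ep$ with a smooth conformal structure, diffeomorphic to $M\#Y$. If $M=S^2$, the same formula identifies all of $M\setminus D_\ep$ with the disc $\{|\zeta|\ge R\}\cup\{q\}$. In that case $X_\ep$ is conformally equivalent to $(Y,\mathcal C)$ for every $\ep$.

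Let $K'$ be an integer with $\la_{K'}<\la_{K'+1}$, to be chosen later. Take $\phi$ from Lemma \ref{corr}, and choose $\eta>0$ with
\begin{equation}\label{eta}
\eta\|\phi\|_{L^\infty}\le1,\qquad \eta\le\frac{\pi\kappa\la_1}{4\la_{K'}} .
\end{equation}
Fix smooth functions $\chi,\omega:\mathbb C\to[0,1]$, where $\chi=1$ on $\{|z|\le2\}$, $\chi$ is supported in $\{|z|<3\}$, and $\omega\not\equiv0$ is supported in $\{2<|z|<3\}$. Define a density on $M$ by
\[
\rho^\ep=(1+\eta\ep^2\phi)\big(1-\chi(z/\ep)\big)+c_\ep\,\omega(z/\ep),
\]
where $c_\ep$ is determined by $\int\rho^\ep\,dA=1$. Then $\rho^\ep=0$ on $D_{2\ep}$. The function $\rho^\ep-1-\eta\ep^2\phi$ is uniformly bounded, is supported in $D_{3\ep}$, and has integral zero. By the first condition in \eqref{eta}, there are constants $b$ and $C$, \emph{independent of $K'$}, such that for small $\ep$
\begin{equation}\label{rhoeps}
0\le\rho^\ep\le b,\qquad\|\rho^\ep-1\|_{L^1}\le C\ep^2,\qquad\|\rho^\ep-1\|_{L^{4/3}}\le C\ep^{3/2}.
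\end{equation}
Write $S=S_{\rho^\ep}$ for the corresponding operator on $\HH$. Extended by zero over $Y_R$, the measure $\rho^\ep\,dA$ is also a smooth measure on $X_\ep$. It defines an operator $\widehat S$ on $H^1(X_\ep)/\mathbb R$ by \eqref{Srho}.

For $u\in\HH$, let $a_n(u)$, $n\ge1$, be the coefficients \eqref{fourier} of its restriction to $\partial D_\ep$. Define self-adjoint operators on $\HH$ by
\[
\E(P_nu,u)=\pi n|a_n(u)|^2,\qquad N=\sum_{n\ge2}4^{-n}P_n .
\]
Each $P_n$ has rank at most $2$. The Dirichlet principle gives
\begin{equation}\label{dirichlet}
\sum_{n\ge1}\E(P_nu,u)\le\E_{D_\ep}(u),
\end{equation}
so $0\le P_1\le1$ and $0\le N\le1/16$. The spectrum of the glued surface is controlled by the following compact nonnegative operator on $\HH$:
\begin{equation}\label{T}
T=S^{1/2}\Big(1-\frac\kappa2P_1+2N\Big)S^{1/2}.
\end{equation}

\begin{lemma}\label{compare}
$w_j(\widehat S)\le w_j(T)$ for every $j$.
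\end{lemma}

\begin{proof}
Put $L=\kappa P_1-N$. Given $U\in H^1(X_\ep)$, let $u\in H^1(M)$ agree with $U$ outside $D_\ep$ and be harmonic inside. The quantity \eqref{Srho} is the same for $U$ and $u$, and Proposition \ref{energy} gives
\[
\E_{X_\ep}(U)\ge\E((1+L)u,u).
\]
The map $U\mapsto u$ is injective on any subspace on which \eqref{Srho} is positive definite. Hence, by the max-min principle,
\[
w_j(\widehat S)\le w_j\big((1+L)^{-1/2}S(1+L)^{-1/2}\big)=w_j\big(S^{1/2}(1+L)^{-1}S^{1/2}\big).
\]
Since $L\ge-1/2$, we have $(1+L)^{-1}\le1-L+2L^2$. Moreover
\[
L^2\le2\kappa^2P_1^2+2N^2\le2\kappa^2P_1+N/8 .
\]
As $\kappa\le1/8$, it follows that $(1+L)^{-1}\le1-\frac\kappa2P_1+2N$.
\end{proof}

\begin{lemma}\label{norms}
There are constants $C$ and $C_*$, independent of $K'$, such that for small $\ep$:
\begin{enumerate}
\item[(a)] $\|S-S_1\|+\|T-S_1\|\le C\ep^{3/2}$;
\item[(b)] $\displaystyle\sum_{j=i}^k\Big(\frac1{\la_j}-w_j(T)\Big)\ge-C_*\ep^2$ whenever $1\le i\le k$.
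\end{enumerate}
\end{lemma}

\begin{proof}
Since $S\le bS_1$,
\[
\|S^{1/2}P_nS^{1/2}\|=\|P_n^{1/2}SP_n^{1/2}\|\le b\,\|S_1^{1/2}P_nS_1^{1/2}\|
=b\sup_{\|\Delta u\|_{L^2}=1}\E(P_nu,u).
\]
By elliptic regularity, the functions $u$ in this supremum are bounded in $H^2$ modulo constants. By \eqref{dirichlet}, H\"older's inequality and the embedding $H^1\subset L^8$,
\[
\E(P_1u,u)\le C\ep^{3/2}\|\nabla u\|_{L^8}^2\le C\ep^{3/2}.
\]
For $n\ge2$, the coefficient $a_n(u)$ does not change when a real affine function $\ell$ of the coordinate is subtracted from $u$. The Poincar\'e inequality for $\nabla u$ on $D_\ep$ therefore gives
\begin{equation}\label{affine}
\sum_{n\ge2}\E(P_nu,u)\le\min_\ell\E_{D_\ep}(u-\ell)\le C\ep^2\int_{D_\ep}|D^2u|^2\,dA,
\end{equation}
where $D^2u$ is the Hessian in the coordinate $z$. Recalling that $P_n$ has rank at most $2$, we conclude that
\begin{equation}\label{traces}
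\|S^{1/2}P_1S^{1/2}\|\le C\ep^{3/2},\qquad\trace(S^{1/2}NS^{1/2})\le C\ep^2 .
\end{equation}
Applying \eqref{Srho} to representatives of mean zero and using $H^1\subset L^8$ again, we get $\|S-S_1\|\le C\|\rho^\ep-1\|_{L^{4/3}}$. Now (a) follows from \eqref{rhoeps} and \eqref{traces}.

For (b), put $T'=S+2S^{1/2}NS^{1/2}$. Then $w_j(T)\le w_j(T')$. The differences $w_j(T')-w_j(S)$ are nonnegative, and by Ky Fan's principle their sum over all $j$ is at most $\trace(T'-S)\le C\ep^2$. Hence
\[
\sum_{j=i}^kw_j(T)\le\Sigma_k(S)-\Sigma_{i-1}(S)+C\ep^2 .
\]
By \eqref{rhoeps} and Proposition \ref{lip} with $t=1$, replacing $S$ by $S_1$ on the right costs at most a further $C\ep^2$.
\end{proof}

\begin{proposition}\label{low}
Fix $K'$, $\phi$ and $\eta$. For all sufficiently small $\ep$ we have $w_j(T)<1/\la_j$ for $1\le j\le K'$. Moreover, for each eigenvalue $\la\in[\la_1,\la_{K'}]$,
\[
\sum_{j:\ \la_j=\la}\Big(\frac1{\la_j}-w_j(T)\Big)\ge\frac{\pi\kappa}4\,\ep^2\sum_{j:\ \la_j=\la}\frac{|\nabla u_j(p)|^2}{\la_j^2}.
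\]
\end{proposition}

\begin{proof}
In this proof the implied constants may depend on $K'$. Let $v$ be an eigenfunction with eigenvalue $\la$ and $\E(v)=1$, so that $\int v^2\,dA=1/\la$. The integral of $v^2$ against $\rho^\ep-1-\eta\ep^2\phi$ is $O(\ep^3)$, because $v^2=v(p)^2+O(\ep)$ on $D_{3\ep}$. Also $\int v\rho^\ep\,dA=O(\ep^2)$. Therefore
\[
\E(Sv,v)=\frac1\la+\eta\ep^2\int\phi v^2\,dA+O(\ep^3).
\]
Taylor's formula and \eqref{affine} give
\[
\E(P_1v,v)=\pi\ep^2|\nabla v(p)|^2+O(\ep^3),\qquad\E(Nv,v)=O(\ep^4).
\]
By Lemma \ref{norms}(a), the vector
\[
S^{1/2}v-\la^{-1/2}v=(S^{1/2}+\la^{-1/2})^{-1}(S-S_1)v
\]
has norm $O(\ep^{3/2})$ in $\HH$. We substitute these estimates in \eqref{T}, using $0\le P_1,N\le1$, and then apply Lemma \ref{corr} and \eqref{eta}:
\begin{align}
\E(Tv,v)&=\frac1\la+\ep^2\Big(\eta\int\phi v^2\,dA-\frac{\pi\kappa}{2\la}|\nabla v(p)|^2\Big)+O(\ep^{5/2})\notag\\
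&\le\frac1\la-\frac{\eta\ep^2}\la-\frac{\pi\kappa\ep^2}{4\la}|\nabla v(p)|^2+O(\ep^{5/2}).\label{first}
\end{align}

The number $1/\la$ is an isolated eigenvalue of $S_1$ of finite multiplicity. By first order perturbation theory for self-adjoint operators \cite{Ka}, the numbers $w_j(T)$ with $\la_j=\la$ differ by $O(\|T-S_1\|^2)=O(\ep^3)$ from the eigenvalues of the compression of $T$ to the eigenspace. For small $\ep$, the term $\eta\ep^2/\la$ in \eqref{first} absorbs all the errors. This gives the first assertion. The second follows by summing \eqref{first} over the basis $v=\la^{-1/2}u_j$ of the eigenspace.
\end{proof}

\begin{proof}[Proof of Theorem 2$'$]
Choose $K_0\ge K$ with $\la_{K_0}<\la_{K_0+1}$. Neither $\kappa$ nor $C_*$ depends on $K'$. So by Lemma \ref{diverge} we can choose $K'>K_0$, with $\la_{K'}<\la_{K'+1}$, such that
\[
\frac{\pi\kappa}4\sum_{K_0<j\le K'}\frac{|\nabla u_j(p)|^2}{\la_j^2}>5(C_*+1).
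\]
Next choose $\phi$ and $\eta$, and then fix $\ep$ so small that Lemma \ref{norms} and Proposition \ref{low} apply. Put $\delta=(C_*+1)\ep^2$ and $\widehat d_j=1/\la_j-w_j(\widehat S)$. In view of Lemma \ref{compare},
\begin{equation}\label{hat}
\widehat d_j>0\quad(j\le K'),\qquad
\sum_{j=K}^{K'}\widehat d_j>5\delta,\qquad
\sum_{j=i}^k\widehat d_j\ge-\delta+\ep^2\quad(i\le k).
\end{equation}

It remains to replace the measure $\rho^\ep\,dA$, which vanishes on part of $X_\ep$, by the area element of a metric. Let $g_0$ be a metric of area $1$ in the conformal class of $X_\ep$, and write the measure as $\rho\,dA_{g_0}$. For $0<t\le1$, the metric $g_t=((1-t)\rho+t)g_0$ is smooth and has area $1$. Proposition \ref{lip}, applied on $(X_\ep,g_0)$, shows that
\[
\sup_k\Big|\sum_{j=1}^k\frac1{\la_j(g_t)}-\Sigma_k(\widehat S)\Big|\to0\qquad\text{as }t\to0 .
\]
So for small $t$, \eqref{hat} implies \eqref{d1}--\eqref{d3} for $g=g_t$. When $M=S^2$, we have already seen that $X_\ep$ is conformally equivalent to $(Y,\mathcal C)$.
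\end{proof}

\appendix
\section{The eigenvalues cannot all be raised}

The argument below follows the clustering theorems of Duistermaat--Guillemin \cite{DG} and Helton \cite{Hel}. It uses two standard facts about a classical pseudodifferential operator $A$ of order $0$ with principal symbol $a$; see \cite{Z}. By Egorov's theorem, $e^{it\sqrt\Delta}Ae^{-it\sqrt\Delta}$ is again such an operator, and its principal symbol is $a$ composed with the geodesic flow at time $t$. By the local Weyl law, $n^{-1}\sum_{j\le n}\|Au_j\|^2$ tends to the mean of $|a|^2$ over the unit cosphere bundle.

\begin{proposition}
Let $(Y,g)$ be a closed surface of area $4\pi$, and let $\nu_j$ be the eigenvalues of the unit sphere. If $\la_j(g)\ge\nu_j$ for all $j$, then $Y$ has finite fundamental group.
\end{proposition}

\begin{proof}
Here $\la_j$ and $u_j$ refer to $g$. The areas agree, so the heat expansions show that $\sum_j(e^{-t\nu_j}-e^{-t\la_j})$ is bounded for $0<t\le1$. Its terms are nonnegative. Taking $t=1/n$ and using Weyl's law, we get $\sum_{j\le n}(\la_j-\nu_j)=O(n)$. A dyadic decomposition then gives $\sum_{j\le n}(\sqrt{\la_j}-\sqrt{\nu_j})=O(\sqrt n)$. Since $\sqrt{l(l+1)}-(l+\frac12)\to0$, the unitary operator $V=e^{-2\pi i\sqrt\Delta}$ satisfies
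\begin{equation}\label{cluster}
\sum_{j\le n}\|(V+1)u_j\|^2=o(n).
\end{equation}

Let $A$ be as above, fix an integer $r\ge1$, and let $\Pi$ be the projection onto the span of $u_0,\dots,u_{rn}$. Since $A$ is bounded on $H^1$, for $j\le n$ we have $\|(1-\Pi)Au_j\|^2\le C\la_n/\la_{rn}\le C/r$. Hence
\[
\sum_{j\le n}\|(V+1)Au_j\|^2\le\|A\|^2\,\|(V+1)\Pi\|_{HS}^2+Cn/r=o(n)+Cn/r .
\]
As $r$ is arbitrary, the left side is $o(n)$. Combining this with \eqref{cluster} and the identity
\[
V^{-1}AV-A=V^{-1}\big(A(V+1)-(V+1)A\big),
\]
we see from the local Weyl law that $V^{-1}AV-A$ has principal symbol zero. This holds for every $A$, so the geodesic flow at time $2\pi$ is the identity.

The closed geodesics of length $2\pi$ based at a given point form a connected family of loops, which contains the reverse of each of its members. They therefore represent a single element of the fundamental group, and that element is its own inverse. In the universal cover, all geodesics through a lift of the point then close up at time $4\pi$. By the Hopf--Rinow theorem the universal cover is compact.
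\end{proof}

\end{document}
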